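\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\p{\partial}
\def\expec{\mathbb E}
\def\tilde{\widetilde}
\def\hat{\widehat}
\def\f{\mathbf f}
\def\y{\mathbf y}
\def\z{\mathbf z}
\def\G{\mathcal G}
\def\T{\mathcal T}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\norm}[1]{\|#1\|}

\title[White noise determines the metric]{One wave driven by unknown white noise determines the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a wave on a complete Riemannian manifold be driven by Gaussian white noise on the boundary of a compact domain $M$. We prove that one recording of the wave on $(T_0,\infty)\times\p M$ determines $(M,g)$ up to an isometry, provided that the exterior of $M$ is known or has no Dirichlet eigenvalues. The realization of the noise, its amplitude and the initial state are unknown. Nothing is assumed about trapping, convexity or energy decay, and one event of probability one serves all manifolds at once. If the noise acts on an open set, a recording on any nonempty open part of that set determines the whole manifold. For a known realization and a strictly convex boundary, we also show that a recording of finite length determines the scattering relation of all geodesics that are short enough to be seen in it. Here too the exceptional set is independent of the unknown metric.
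\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq:intro}
\p_t^2u-\Delta_gu=F\quad\text{on }(0,\infty)\times N,
\end{equation}
where $(N,g)$ is a complete Riemannian manifold of dimension $n\ge2$ and $F$ is one realization of a white noise. Helin, Lassas and Oksanen \cite{HLO14} took $N=\R^n$ and let the noise act on the boundary of a compact domain $M$, outside of which $g$ is known. They assumed that $g$ is non-trapping and Euclidean near infinity, and that $\p M$ is strictly convex. Their theorem says that $F$ and the boundary values of $u$ almost surely determine the scattering relation of $(M,g)$. To get the metric from this one needs a rigidity theorem, and hence further geometric hypotheses.

We prove that the metric itself is determined, up to an isometry, and we obtain this from less:
\begin{itemize}
\item[(i)] the three geometric assumptions are dropped, and the topology of $M$ may be unknown;
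\item[(ii)] only the values of $u$ on $\p M$ are used, while the source, its amplitude and the initial state are unknown;
\item[(iii)] the exterior need not be known if it is connected and Euclidean near infinity;
\item[(iv)] the exceptional set of realizations does not depend on the manifold.
\end{itemize}
Point (iv) deserves a comment. Two fixed distinct linear measurement operators are almost surely separated by white noise, just because a nondegenerate Gaussian variable is almost surely nonzero. There are uncountably many metrics, so this does not show that any realization separates all of them. We show that almost every realization does.

The strongest earlier result that we know is due to Helin, Lassas, Oksanen and Saksala \cite{HLOS18}. There an unknown noise acts on an open subset of $\R^n$, the wave is recorded on an open set, and the metric is recovered up to an isometry. It is assumed that $n\ge3$ and that $g$ is non-trapping and Euclidean near infinity, and the exceptional set depends on $g$. Theorem \ref{thm:interior} below removes all these restrictions. In one space dimension, Bl{\aa}sten, Helin, Kujanp\"a\"a, Oksanen and Railo \cite{BHKOR} showed that a known white noise on the boundary almost surely separates any two given admissible coefficients. The proofs in \cite{BHKOR,HLO14,HLOS18} average over time translations and rely on local energy decay. Such decay is absent on a closed manifold, for example.

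If all sources can be applied, the manifold is determined by the Boundary Control method of Belishev and Kurylev \cite{BK92}, see also \cite{KKL}, and our first two theorems are proved by a reduction to this case. One specially designed deterministic source was shown to give the scattering relation in \cite{HLO12}. For passive imaging in general we refer to \cite{GP}. A recent uniqueness theorem for a potential, with time-harmonic covariances on two hypersurfaces as the data, is in \cite{MH}.

\section{Statement of the results}

Fix a smooth manifold $X$ without boundary, of dimension $d\ge1$, and a smooth positive density $dy$ on it. Let $W$ be the real Gaussian white noise on $\R\times X$, defined on a complete probability space $(\Omega,\mathbb P)$. Thus $W$ is a centered Gaussian random distribution and
\begin{equation}\label{eq:cov}
\expec\,(W,f)(W,h)=\int_{\R\times X}fh\,dt\,dy.
\end{equation}
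Round brackets denote bilinear pairings, and angular brackets Hermitian inner products. Fix also a real $\chi_+\in C^\infty(\R)$ that vanishes near $(-\infty,0]$ and equals one on $[1,\infty)$.

By a \emph{medium} we mean the following objects:
\begin{itemize}
\item a smooth, connected, complete Riemannian manifold $(N,g)$ without boundary, of dimension $n\ge2$, in which $X$ is embedded with codimension $c\in\{0,1\}$;
\item a real amplitude $\kappa\in C_0^\infty(X)$;
\item an initial state $(u_0,u_1)\in H^1(N)\times L^2(N)$.
\end{itemize}
Let $\Tr$ be the restriction from $N$ to $X$, and let $\Tr^*$ be its transpose with respect to $dV_g$ and $dy$. For $\omega\in\Omega$, the precise form of \eqref{eq:intro} is
\begin{equation}\label{eq:wave}
\p_t^2u-\Delta_gu=\Tr^*(\chi_+\kappa W(\omega)),\qquad (u,\p_tu)|_{t=0}=(u_0,u_1).
\end{equation}
The \emph{recording} $U(\omega)$ is the trace of $u$ on $(0,\infty)\times X$, see Section \ref{sec:trace}. Objects that belong to a second medium carry a tilde. Domains are connected and have smooth boundary.

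In Section \ref{sec:ergodic} we construct an event $\Omega_0$ with $\mathbb P(\Omega_0)=1$. It is defined in terms of $W$ and $\chi_+$ alone, with no reference to a medium. Our main result is the following.

\begin{theorem}\label{thm:main}
Consider two media in which $X$ is the boundary of compact domains $M\subset N$ and $\tilde M\subset\tilde N$. Suppose that $\kappa$ vanishes nowhere, and that the exteriors $E=N\setminus M^{\rm int}$ and $\tilde E=\tilde N\setminus\tilde M^{\rm int}$ satisfy one of the following conditions:
\begin{itemize}
\item[(E1)] there is an isometry $E\to\tilde E$ that is the identity on $X$;
\item[(E2)] the Dirichlet Laplacians of $E$ and $\tilde E$ have no $L^2$-eigenvalues.
\end{itemize}
If
\[
U(\omega)=\tilde U(\tilde\omega)\quad\text{on }(T_0,\infty)\times X
\]
for some $\omega,\tilde\omega\in\Omega_0$ and $T_0\ge0$, then $\kappa^2=\tilde\kappa^2$, and there is an isometry $(M,g)\to(\tilde M,\tilde g)$ that is the identity on $X$.
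\end{theorem}

By Rellich's theorem and unique continuation, a connected exterior in $\R^n$ has no eigenvalues if the metric is Euclidean outside a compact set. This is case (iii) of the introduction.

In \cite{HLO14} one has $N=\R^n$, $\kappa=1$ and $u_0=u_1=0$, and $dy$ is the Riemannian measure of $X=\p M$. In this situation we write $U_g$ for the recording. The measurement of \cite{HLO14} is $L_{M,g}W=U_g-U_{g_0}$, where $g_0$ is a fixed reference metric. Taking $\omega=\tilde\omega$ and using (E1), we get the following strengthening of the main theorem of that paper.

\begin{corollary}
For every $\omega\in\Omega_0$ and all complete metrics $g,\tilde g$ on $\R^n$ that agree outside a compact subset of $M^{\rm int}$, the equality $L_{M,g}W(\omega)=L_{M,\tilde g}W(\omega)$ implies that $(M,g)$ and $(M,\tilde g)$ are isometric by a map that fixes $\p M$ pointwise.
\end{corollary}

For noise acting on an open set we have a result with local data.

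\begin{theorem}\label{thm:interior}
Consider two media in which $X$ is an open subset. Let $\Gamma\subset X$ be a nonempty open set on which $\kappa$ vanishes nowhere. If $U(\omega)=\tilde U(\tilde\omega)$ on $(T_0,\infty)\times\Gamma$ for some $\omega,\tilde\omega\in\Omega_0$ and $T_0\ge0$, then $(N,g)$ and $(\tilde N,\tilde g)$ are isometric.
\end{theorem}

It would not be enough to assume that $\kappa\not\equiv0$. Ylinen \cite{Yli} has constructed non-isometric closed manifolds with the same source-to-solution map between two disjoint open sets.

Our last result concerns recordings of finite length in the setting of \cite{HLO14}. Let $M\subset\R^n$ be a compact domain, and let $g_0$ be a complete metric on $\R^n$ for which $\p M$ is strictly convex. Let $\G$ be the set of smooth metrics that equal $g_0$ outside $M$. For $g\in\G$ and an inward pointing unit vector $\xi$ at $x\in\p M$, let $\ell_g(x,\xi)\in(0,\infty]$ be the time at which the geodesic $\gamma_g(\cdot;x,\xi)$ leaves $M$. When this time is finite, the scattering relation $\Sigma_{M,g}(x,\xi)$ consists of the time, the point and the direction of the exit.

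\begin{theorem}\label{thm:finite}
Given $M$ and $g_0$, there is an event $\Omega_1$ of probability one such that the following holds for all $\omega\in\Omega_1$, $g,\tilde g\in\G$ and $T>1$. If $U_g(\omega)=U_{\tilde g}(\omega)$ on $(0,T)\times\p M$, then $\Sigma_{M,g}(x,\xi)=\Sigma_{M,\tilde g}(x,\xi)$ whenever $\ell_g(x,\xi)<T-1$.
\end{theorem}

For a non-trapping metric this gives the whole scattering relation in finite time. We do not know whether the conclusion of Theorem \ref{thm:finite} can be improved to an isometry for general metrics and large $T$.

\subsection{Outline of the proofs}
In Section \ref{sec:direct} we express the Laplace transform $\hat U$ through the noise and a response operator $A(\lambda)$, $\re\lambda>0$. In Section \ref{sec:response} we show that $A(\lambda)$ has a limit $A(i\tau)$ at almost every point of the imaginary axis. This rests on a theorem of Birman and Entina \cite{BE}, and it takes the place of energy decay. The central step, in Section \ref{sec:ergodic}, is the formula
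\begin{equation}\label{eq:power}
\lim_{J\to\infty}\frac1J\sum_{k=1}^J2\sigma_k|\hat U(\sigma_k+i\tau;\phi)|^2=\norm{\kappa A(i\tau)\phi}_{L^2(X)}^2,\qquad\sigma_k=2^{-k}.
\end{equation}
Here we average over time scales, and the law of large numbers is applied to the noise only. The medium excludes a null set of frequencies $\tau$, but it excludes no realizations.

In Section \ref{sec:metric} we recover $A(\lambda)$ from \eqref{eq:power}. For Theorem \ref{thm:main} we use an operator version of the classical principle that a function with positive real part is outer, and so is determined by its modulus up to a constant, see \cite[Ch.~V]{SNF}. The two sides of $\p M$ are then told apart by their spectra, an idea related to the work of Krupchyk, Kurylev and Lassas \cite{KrKL}. For Theorem \ref{thm:interior} we follow \cite{HLOS18} in reducing the correlations to the local source-to-solution map. Section \ref{sec:finite} combines the Gaussian beam test of \cite{HLO14} with a standard argument based on nets and a union bound.

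\section{The stochastic direct problem}\label{sec:direct}

\subsection{The response operator}
Fix a medium. Let $P=-\Delta_g$, a nonnegative self-adjoint operator in $L^2(N)$, and let $\mathcal H^r$ be the scale of spaces with the norms $\norm{(1+P)^{r/2}v}_{L^2}$. Sobolev spaces $H^s$ on $X$ will occur only together with a cut-off $\theta\in C_0^\infty(X)$ or a fixed compact support. They are understood on a closed manifold that contains a neighborhood of that support. By elliptic regularity and the trace theorem, $\theta\Tr:\mathcal H^r\to H^{r-1}$ is bounded for integers $r\ge1$. By duality, so is $\Tr^*\theta:L^2(X)\to\mathcal H^{-1}$.

For $\lambda\in\C_+=\{\re\lambda>0\}$ and $j\ge1$ we set
\[
R(\lambda)=(P+\lambda^2)^{-1},\quad Q=R(1),\quad A(\lambda)=\Tr R(\lambda)\Tr^*,\quad A_j=\Tr Q^j\Tr^*.
\]
Let $b\,dy$ be the Riemannian measure of $X$, and let $|\eta|_g$ be the length of $\eta\in T^*X$ in the induced metric.

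\begin{lemma}\label{lem:symbol}
The operator $A_j$ is a classical pseudodifferential operator on $X$ of order $c-2j$. Its principal symbol is $a_j=\alpha_jb^{-1}|\eta|_g^{c-2j}$, where $\alpha_j>0$ depends only on $j$ and $c$.
\end{lemma}

\begin{proof}
By elliptic regularity, $Q^j$ differs from a parametrix of $(1-\Delta_g)^j$ by an operator with a smooth kernel. If $c=0$, then $\Tr^*\phi=b^{-1}\phi$, and the claim holds with $\alpha_j=1$. If $c=1$, then $\Tr^*\phi=b^{-1}\phi(y)\delta(x^n)$ in local Fermi coordinates $(y,x^n)$. Denoting the full symbol of $Q^j$ by $q_j$, we see that $A_jb$ has the symbol $(2\pi)^{-1}\int_\R q_j(y,0,\eta,\xi)\,d\xi$. Since $q_j$ has order $-2j\le-2$, the integral converges, and the homogeneous expansion can be integrated term by term. The leading term $(|\eta|_g^2+\xi^2)^{-j}$ gives the claim with $\alpha_j=(2\pi)^{-1}\int(1+\xi^2)^{-j}d\xi$.
\end{proof}

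\subsection{Trace of the solution by transposition}\label{sec:trace}
For compact $K\subset X$, let $\mathcal S_K$ be the space of smooth functions supported in $\R\times K$ whose derivatives all decrease rapidly in $t$. This is a nuclear Fr\'echet space. By the Minlos theorem we may discard a null set and assume that every realization of $W$ is continuous on every $\mathcal S_K$, and that \eqref{eq:cov} holds on these spaces.

For $f\in\mathcal S_K$ consider the backward solution
\[
v^f(t)=\int_0^\infty\frac{\sin(r\sqrt P)}{\sqrt P}\Tr^*f(t+r)\,dr
\]
of $(\p_t^2+P)v=\Tr^*f$. The propagator maps $\mathcal H^{-1}$ to $L^2(N)$ with norm at most $1+r$. Hence $v^f\in C^\infty(\R;L^2(N))$, and its derivatives decrease rapidly as $t\to+\infty$. Iterating the identity $v^f=Q\Tr^*f+Q(1-\p_t^2)v^f$ gives
\[
\Tr v^f=\sum_{j=1}^mA_j(1-\p_t^2)^{j-1}f+\Tr Q^m(1-\p_t^2)^mv^f.
\]
The sum is smooth by Lemma \ref{lem:symbol}, and the last term takes values in $H^{2m-1}_{\rm loc}(X)$. As $m$ is arbitrary, $f\mapsto\chi_+\kappa\Tr v^f$ is continuous from $\mathcal S_K$ to $\mathcal S_{\supp\kappa}$.

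Let $u_{\rm fr}$ be the solution with the initial state $(u_0,u_1)$ and no source. Its $H^1$-norm grows at most linearly. We define
\begin{equation}\label{eq:trace}
(U(\omega),f)=(W(\omega),\chi_+\kappa\Tr v^f)+\int_0^\infty(\Tr u_{\rm fr}(t),f(t))\,dt.
\end{equation}
This functional is continuous on each $\mathcal S_K$ and is supported in $\{t\ge0\}$.

If $W$ is replaced by a smooth function, then \eqref{eq:trace} is the usual trace of the solution of \eqref{eq:wave}, by Duhamel's formula. For $f\in C_0^\infty$ it is continuous with respect to $W\in\mathcal D'$. Approximating $W$ by smooth functions, we conclude that $U$ is the restriction of the distribution $u$ when $c=0$. In the same way, $U_g-U_{g_0}$ is the trace of the scattered wave that defines $L_{M,g}W$ in \cite{HLO14}.

Choose $\varrho\in C^\infty(\R)$ with $\varrho=0$ for $t\le-2$ and $\varrho=1$ for $t\ge-1$. For $\phi\in C_0^\infty(X)$ and $\lambda\in\C_+$, the Laplace transform of the recording is $\hat U(\lambda;\phi)=(U,f)$ with $f=\varrho e^{-\lambda t}\otimes\phi$. For this $f$ and $t\ge0$ we have $v^f(t)=e^{-\lambda t}R(\lambda)\Tr^*\phi$. Therefore, for every realization,
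\begin{equation}\label{eq:laplace}
\hat U(\lambda;\phi)=\big(W,\chi_+e^{-\lambda t}\otimes\kappa A(\lambda)\phi\big)+\big(\Tr R(\lambda)(\lambda u_0+u_1),\phi\big).
\end{equation}

\section{The response at real frequencies}\label{sec:response}

\subsection{Existence of the limits}
We call a bounded operator $F$ \emph{accretive} if $F+F^*\ge0$. The identity
\[
\frac{2\lambda}{\mu+\lambda^2}=\frac1{\lambda+i\sqrt\mu}+\frac1{\lambda-i\sqrt\mu},\qquad\mu\ge0,
\]
and the spectral theorem show that $\lambda R(\lambda)$ is accretive for $\lambda\in\C_+$. They show also that $\lambda\theta A(\lambda)\theta$ is accretive in $L^2(X)$ for real $\theta\in C_0^\infty(X)$.

The next lemma is due to Birman and Entina \cite{BE}, see also \cite[Sec.~6.1]{Yaf}. Its short proof is recalled in the appendix.

\begin{lemma}\label{lem:BE}
Let $G_1:L^2(N)\to H_1$ and $G_2:H_2\to L^2(N)$ be Hilbert--Schmidt operators, where $H_1$ and $H_2$ are separable Hilbert spaces. For almost every $\tau\in\R$, the operators $G_1R(\sigma+i\tau)G_2$ converge in norm as $\sigma\downarrow0$.
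\end{lemma}

\begin{lemma}\label{lem:limit}
For each medium there is a set $\T\subset\R$ of full measure with the following property. For $\tau\in\T$ there is a classical pseudodifferential operator
\begin{equation}\label{eq:expansion}
A(i\tau)\sim\sum_{j\ge1}(1+\tau^2)^{j-1}A_j
\end{equation}
such that $\theta A(\sigma+i\tau)\theta\to\theta A(i\tau)\theta$ as $\sigma\downarrow0$ in the operator norm of $H^s$, for all $\theta\in C_0^\infty(X)$ and all integers $s\ge0$. Moreover, $\theta\Tr R(\sigma+i\tau)u_l$ converges in $L^2(X)$ for $l=0,1$.
\end{lemma}

\begin{proof}
It suffices to treat a sequence of real cut-offs $\theta$ such that the sets $\{\theta=1\}$ exhaust $X$. Thus only countably many null sets will occur. With $z=1-\lambda^2$, the resolvent identity gives
\begin{equation}\label{eq:resolvent}
R(\lambda)=\sum_{j=1}^mz^{j-1}Q^j+z^mQ^mR(\lambda).
\end{equation}
Given $s$, take any $m$ with $2m-1>s+d/2$. The embedding $H^{2m-1}\subset H^s$ is then Hilbert--Schmidt. Hence so are $G_1=\theta\Tr Q^m:L^2(N)\to H^s$ and its transpose $G_2=Q^m\Tr^*\theta:H^{-s}\to L^2(N)$. By \eqref{eq:resolvent} with $2m$ in place of $m$,
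\[
\theta A(\lambda)\theta=\sum_{j=1}^{2m}z^{j-1}\theta A_j\theta+z^{2m}G_1R(\lambda)G_2.
\]
The sum is a polynomial in $\lambda$ whose coefficients are bounded on $H^s$. By Lemma \ref{lem:BE}, for almost every $\tau$ the last term converges in the norm of operators $H^{-s}\to H^s$. This gives the limit $A(i\tau)$. It also shows that, after cutting off by $\theta$, the difference between $A(i\tau)$ and an asymptotic sum of the series \eqref{eq:expansion} maps $H^{-s}$ to $H^s$ for every $s$. So this difference has a smooth kernel.

For the last claim apply $\theta\Tr$ to \eqref{eq:resolvent}, and use Lemma \ref{lem:BE} with the same $G_1$ and with the operator $G_2:\C\to L^2(N)$ that sends $1$ to $u_l$.
\end{proof}

\subsection{Recovery of the phase}

\begin{lemma}\label{lem:phase}
Let $F$ and $\tilde F$ be holomorphic functions on $\C_+$ whose values are accretive operators on a Hilbert space, self-adjoint for real $\lambda$. Suppose that for almost every $\tau$ they have norm limits as $\lambda=\sigma+i\tau\to i\tau$, and that $\norm{F(i\tau)\phi}=\norm{\tilde F(i\tau)\phi}$ for all $\phi$. Then $F=\tilde F$.
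\end{lemma}

\begin{proof}
Let $\epsilon>0$. An accretive operator $G$ satisfies $\norm{(G+\epsilon)\phi}^2\ge\norm{G\phi}^2+\epsilon^2\norm\phi^2$, and so does $G^*$. Thus $G+\epsilon$ is invertible, and
\[
\norm{\epsilon(G+\epsilon)^{-1}}\le1,\qquad\norm{G(G+\epsilon)^{-1}}\le1.
\]
It follows that the holomorphic function
\[
\Theta=(1+\epsilon\tilde F)^{-1}\tilde F(F+\epsilon)^{-1}
\]
is bounded by $\epsilon^{-2}$ in $\C_+$. The limits of $F$ and $\tilde F$ are accretive. Hence $\Theta$ has a norm limit at almost every $i\tau$, and there
\[
\norm{\Theta\phi}\le\norm{\tilde F(F+\epsilon)^{-1}\phi}=\norm{F(F+\epsilon)^{-1}\phi}\le\norm\phi.
\]
The bounded holomorphic functions $\langle\Theta\phi,\psi\rangle$ are the Poisson integrals of their boundary values, so $\norm\Theta\le1$ throughout $\C_+$. In other words,
\[
\norm{(1+\epsilon\tilde F(\lambda))^{-1}\tilde F(\lambda)\phi}\le\norm{(F(\lambda)+\epsilon)\phi}.
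\]
Let $\epsilon\to0$ and then exchange the roles of $F$ and $\tilde F$. We get $\norm{\tilde F(\lambda)\phi}=\norm{F(\lambda)\phi}$. For $\lambda>0$ this says that the nonnegative operators $F(\lambda)$ and $\tilde F(\lambda)$ have the same square. Hence they are equal, and the identity theorem gives the claim.
\end{proof}

\section{Ergodicity by time dilations}\label{sec:ergodic}

For $\tau\in\R$, $\sigma_k=2^{-k}$ and $\phi\in C_0^\infty(X)$ we write
\[
e_k(t)=\sqrt{2\sigma_k}\,\chi_+(t)e^{-(\sigma_k+i\tau)t},\qquad Z_k(\phi)=(W,e_k\otimes\phi).
\]
We have $\norm{e_k}_{L^2}\to1$ as $k\to\infty$, and
\begin{equation}\label{eq:overlap}
\int|e_ke_l|\,dt\le C\frac{\sqrt{\sigma_k\sigma_l}}{\sigma_k+\sigma_l}\le C2^{-|k-l|/2}.
\end{equation}

\begin{lemma}\label{lem:lln}
Fix $\tau$, and let $(\psi_a)$ be a finite or infinite sequence in $C_0^\infty(X)$ with $q=\sum_a\norm{\psi_a}_{L^2}^2<\infty$. Then almost surely
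\[
V_J=\frac1J\sum_{k=1}^J\sum_a|Z_k(\psi_a)|^2\to q\quad\text{as }J\to\infty.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cov}, $\expec|Z_k(\psi)|^2=\norm{e_k}_{L^2}^2\norm\psi_{L^2}^2$, and so $\expec V_J\to q$. Centered, jointly Gaussian complex variables satisfy
\[
{\rm Cov}(|Z|^2,|Z'|^2)=|\expec Z\overline{Z'}|^2+|\expec ZZ'|^2.
\]
By \eqref{eq:overlap}, the covariance of $|Z_k(\psi)|^2$ and $|Z_l(\psi)|^2$ is therefore at most $C2^{-|k-l|}\norm\psi_{L^2}^4$. Thus the contribution of $\psi_a$ to $V_J$ has standard deviation at most $CJ^{-1/2}\norm{\psi_a}_{L^2}^2$. Minkowski's inequality gives ${\rm Var}\,V_J\le Cq^2/J$. This is summable over the squares $J=m^2$, whence $V_{m^2}\to q$ almost surely. Since $JV_J$ is nondecreasing and $(m+1)^2/m^2\to1$, the whole sequence converges.
\end{proof}

The next theorem defines $\Omega_0$. The sequence $\phi_k$ in it may depend on $\omega$ and $\tau$ in an arbitrary way.

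\begin{theorem}\label{thm:event}
There is an event $\Omega_0$ of probability one such that each $\omega\in\Omega_0$ has a set $\T_\omega\subset\R$ of full measure with the following property. If $\tau\in\T_\omega$ and $\phi_k\to\phi$ in $C_0^\infty(X)$, then
\[
\lim_{J\to\infty}\frac1J\sum_{k=1}^J|Z_k(\phi_k)|^2=\norm\phi_{L^2(X)}^2.
\]
\end{theorem}

\begin{proof}
Fix an integer $s>d/2$ and a countable family of compact sets $K$ whose interiors exhaust $X$. For each $K$ choose a countable dense set $\mathcal D_K$ in the Fr\'echet space $C_K^\infty$ of smooth functions supported in $K$. The Gram--Schmidt process in $H^s$ turns $\mathcal D_K$ into an orthonormal sequence $(\psi_a)$ with the same span. Since $H^s\subset L^2$ is Hilbert--Schmidt, $\sum_a\norm{\psi_a}_{L^2}^2<\infty$.

Consider the set of pairs $(\omega,\tau)$ such that, for every $K$, the convergence in Lemma \ref{lem:lln} holds for the sequence $(\psi_a)$ and for each single function in $\mathcal D_K$. This set is measurable, because $Z_k(\psi)$ is measurable in $\omega$ and continuous in $\tau$. For each $\tau$ its section has probability one. By Fubini's theorem, its section $\T_\omega$ has full measure for all $\omega$ in an event $\Omega_0$ of probability one.

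Let $\omega\in\Omega_0$ and $\tau\in\T_\omega$, and choose $K$ that contains the supports of all $\phi_k$. Put $m_k^2=\sum_a|Z_k(\psi_a)|^2$. The averages $J^{-1}\sum_{k\le J}m_k^2$ are bounded, and
\[
|Z_k(\psi)|\le m_k\norm\psi_{H^s},\qquad\psi\in C_K^\infty.
\]
Indeed, this holds on the span of $\mathcal D_K$ by the Cauchy--Schwarz inequality, and both sides are continuous on $C_K^\infty$. Hence the seminorms $(J^{-1}\sum_{k\le J}|Z_k(\psi)|^2)^{1/2}$ are bounded by $C\norm\psi_{H^s}$, uniformly in $J$. They converge to $\norm\psi_{L^2}$ on $\mathcal D_K$, and therefore also at $\psi=\phi$. Finally,
\[
\frac1J\sum_{k=1}^J|Z_k(\phi_k-\phi)|^2\le\frac1J\sum_{k=1}^Jm_k^2\norm{\phi_k-\phi}_{H^s}^2\to0,
\]
and the triangle inequality completes the proof.
\end{proof}

\begin{theorem}\label{thm:power}
Formula \eqref{eq:power} holds for every $\omega\in\Omega_0$, every medium, every $\tau\in\T_\omega\cap\T$ and every $\phi\in C_0^\infty(X)$.
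\end{theorem}

\begin{proof}
By Lemma \ref{lem:limit}, the functions $\phi_k=\kappa A(\sigma_k+i\tau)\phi$ converge to $\kappa A(i\tau)\phi$ in $C_0^\infty(X)$, and the last term of \eqref{eq:laplace} stays bounded along $\lambda=\sigma_k+i\tau$. Thus
\[
\sqrt{2\sigma_k}\,\hat U(\sigma_k+i\tau;\phi)=Z_k(\phi_k)+o(1),
\]
and Theorem \ref{thm:event} applies.
\end{proof}

\section{From the correlations to the metric}\label{sec:metric}

In this section we consider two media as in Theorem \ref{thm:main} or \ref{thm:interior}. In the former case we put $\Gamma=X$.

\subsection{The metric and the amplitude on the observation set}

\begin{lemma}\label{lem:local}
For almost every $\tau$ and all $\phi,\psi\in C_0^\infty(\Gamma)$,
\begin{equation}\label{eq:equal}
\langle\kappa A(i\tau)\phi,\kappa A(i\tau)\psi\rangle_{L^2(X)}=\langle\tilde\kappa\tilde A(i\tau)\phi,\tilde\kappa\tilde A(i\tau)\psi\rangle_{L^2(X)}.
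\end{equation}
Moreover, $g$ and $\tilde g$ induce the same metric on $\Gamma$, and $\kappa^2=\tilde\kappa^2$ on $\Gamma$.
\end{lemma}

\begin{proof}
The difference $U(\omega)-\tilde U(\tilde\omega)$, tested against $\phi\in C_0^\infty(\Gamma)$, is a distribution in time supported in $[0,T_0]$. Its Laplace transform is entire, and hence bounded along $\sigma_k+i\tau$. So the limits \eqref{eq:power} of the two recordings coincide for $\tau\in\T_\omega\cap\T_{\tilde\omega}\cap\T\cap\tilde\T$. Polarization gives \eqref{eq:equal}.

Thus the pseudodifferential operators $C_\tau=A(i\tau)^*\kappa^2A(i\tau)$ and $\tilde C_\tau$ agree on $\Gamma$. Take two such frequencies with $\tau_1^2\ne\tau_2^2$. By \eqref{eq:expansion}, the principal symbol of $C_{\tau_1}$ is $\kappa^2a_1^2$, and that of $A(i\tau_1)-A(i\tau_2)$ is $(\tau_1^2-\tau_2^2)a_2$. Hence $C_{\tau_1}-C_{\tau_2}$ has order $2c-6$ and the principal symbol $2(\tau_1^2-\tau_2^2)\kappa^2a_1a_2$. We obtain
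\[
\kappa^2a_1^2=\tilde\kappa^2\tilde a_1^2,\qquad\kappa^2a_1a_2=\tilde\kappa^2\tilde a_1\tilde a_2\qquad\text{on }T^*\Gamma\setminus0.
\]
These quantities are positive, and we may divide. By Lemma \ref{lem:symbol}, $a_2/a_1=(\alpha_2/\alpha_1)|\eta|_g^{-2}$, so the induced metrics agree. Then $b=\tilde b$ and $a_1=\tilde a_1$ over $\Gamma$, which gives $\kappa^2=\tilde\kappa^2$.
\end{proof}

\subsection{Noise on the boundary}
We use the following theorem of Belishev and Kurylev \cite{BK92}, which relies on Tataru's unique continuation theorem \cite{Tat}. A proof is in \cite[Ch.~3]{KKL}.

\begin{theorem}\label{thm:BK}
Let two smooth, compact, connected Riemannian manifolds have the same boundary $X$ and the same Dirichlet eigenvalues. Suppose that they have orthonormal bases of corresponding eigenfunctions with $\p_\nu\varphi_j=\p_\nu\tilde\varphi_j$ on $X$ for all $j$. Then there is an isometry between them that is the identity on $X$.
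\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:local} we have $\kappa^2=\tilde\kappa^2$ and $b=\tilde b$. By Lemma \ref{lem:limit}, \eqref{eq:equal} and the density of smooth functions in $L^2(X)$, the functions
\[
F(\lambda)=\lambda\kappa A(\lambda)\kappa,\qquad\tilde F(\lambda)=\lambda\kappa\tilde A(\lambda)\kappa
\]
satisfy the hypotheses of Lemma \ref{lem:phase}. As $\kappa$ has no zeros, $A(\lambda)=\tilde A(\lambda)$ in $\C_+$.

Let $D$ stand for $M$ or $E$, with the outward normal $\nu$ and the Dirichlet Laplacian $P_D$. Fix a real $h\in C^\infty(X)$. Let $v_\lambda^D\in H^1(D)$ be the solution of $(-\Delta_g+\lambda^2)v=0$ with $v|_X=h$, and put $\Lambda_D(\lambda)h=b\,\p_\nu v_\lambda^D\in C^\infty(X)$. Together, $v_\lambda^M$ and $v_\lambda^E$ form a function $v\in H^1(N)$, and Green's formula gives $(P+\lambda^2)v=\Tr^*(\Lambda_M+\Lambda_E)h$. Hence
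\[
A(\lambda)\big(\Lambda_M(\lambda)+\Lambda_E(\lambda)\big)h=h.
\]
For $\lambda>0$ the operator $A(\lambda)$ is injective, since $\langle A(\lambda)\phi,\phi\rangle=\norm{R(\lambda)^{1/2}\Tr^*\phi}^2$. Therefore
\begin{equation}\label{eq:sum}
\big((\Lambda_M+\Lambda_E)(\lambda)h,h\big)=\big((\Lambda_{\tilde M}+\Lambda_{\tilde E})(\lambda)h,h\big)
\end{equation}
for $\lambda>0$.

With $z=1-\lambda^2$ we have $v_\lambda^D=v_1^D+z(P_D+\lambda^2)^{-1}v_1^D$. By Green's formula,
\[
\big((\Lambda_D(\lambda)-\Lambda_D(1))h,h\big)=-z\int_Dv_\lambda^Dv_1^D\,dV_g=-z\norm{v_1^D}^2-z^2\langle(P_D+\lambda^2)^{-1}v_1^D,v_1^D\rangle.
\]
In particular, both sides of \eqref{eq:sum} are holomorphic, and they agree in $\C_+$. Let $\mu\ge0$, and let $\Pi_D(\mu)$ be the orthogonal projection onto $\ker(P_D-\mu)$. Taking $\lambda^2=-\mu+i\epsilon$, we get from the spectral theorem that
\[
r_D:=\lim_{\epsilon\downarrow0}\,-i\epsilon\,(\Lambda_D(\lambda)h,h)=(1+\mu)^2\norm{\Pi_D(\mu)v_1^D}^2.
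\]
Under (E1) we have $r_E=r_{\tilde E}$, and under (E2) both numbers are zero. In either case \eqref{eq:sum} yields $r_M=r_{\tilde M}$.

Let $\varphi_j$ run over a real orthonormal basis of $\ker(P_M-\mu)$. Green's formula gives $(1+\mu)\langle v_1^M,\varphi_j\rangle=-\int_Xh\,\p_\nu\varphi_j\,b\,dy$. Thus, for all $h$,
\[
\sum_j\Big(\int_Xh\,\p_\nu\varphi_j\,b\,dy\Big)^2=\sum_j\Big(\int_Xh\,\p_\nu\tilde\varphi_j\,b\,dy\Big)^2.
\]
By unique continuation, the normal derivatives on each side are linearly independent. So the two sums have equally many terms, and the two families of normal derivatives differ by an orthogonal matrix. After a change of orthonormal basis in each eigenspace, Theorem \ref{thm:BK} applies.
\end{proof}

\subsection{Noise on an open set}
Here the deterministic input is \cite[Th.~2]{HLOS18}.

\begin{theorem}\label{thm:HLOS}
Let two smooth, connected, complete Riemannian manifolds of dimension at least two contain the same nonempty open set $\Gamma$. Suppose that for every source in $C_0^\infty((0,\infty)\times\Gamma)$ the two solutions of the wave equation with zero initial state agree on $(0,\infty)\times\Gamma$. Then the manifolds are isometric.
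\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:interior}]
By Lemma \ref{lem:local}, $g=\tilde g$ and $\kappa^2=\tilde\kappa^2$ on $\Gamma$. Let $h\in C_0^\infty(\Gamma)$. We have $A(\lambda)\big(b(P+\lambda^2)h\big)=h$ on $X$. By Lemma \ref{lem:limit}, for almost every $\tau$ the function $\psi=b(P-\tau^2)h\in C_0^\infty(\Gamma)$ satisfies $A(i\tau)\psi=h$. This function is the same for both media, so also $\tilde A(i\tau)\psi=h$. Now \eqref{eq:equal} reads
\[
\langle\kappa^2A(i\tau)\phi,h\rangle=\langle\kappa^2\tilde A(i\tau)\phi,h\rangle,\qquad\phi,h\in C_0^\infty(\Gamma).
\]
Hence $\theta A(i\tau)\theta=\theta\tilde A(i\tau)\theta$ for all real $\theta\in C_0^\infty(\Gamma)$. Lemma \ref{lem:phase}, applied to $\lambda\theta A(\lambda)\theta$ and $\lambda\theta\tilde A(\lambda)\theta$, shows that $R(\lambda)h=\tilde R(\lambda)h$ on $\Gamma$ for $\lambda\in\C_+$ and $h\in C_0^\infty(\Gamma)$. Since $R(\lambda)$ is the Laplace transform of $\sin(t\sqrt P)/\sqrt P$, the same is true for these propagators. Duhamel's formula gives the hypothesis of Theorem \ref{thm:HLOS}.
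\end{proof}

\section{Gaussian beams and recordings of finite length}\label{sec:finite}

We turn to the setting of Theorem \ref{thm:finite}. Fix a bounded open set $O\supset M$, and let $\mathcal F=C_0^\infty(O\setminus M)^2$. Given $S>0$, $g\in\G$ and $\f\in\mathcal F$, let $w_g$ be the solution of $(\p_t^2-\Delta_g)w=0$ with the Cauchy data $\f$ at $t=S$. For a pair $\pi=(g,\tilde g)$ we set
\[
B_\pi\f=1_{\{t<S\}}\chi_+\Tr(w_g-w_{\tilde g})\in C_0^\infty((0,S)\times\p M).
\]

\subsection{Integration by parts}

\begin{lemma}\label{lem:parts}
If $S<T$ and $U_g(\omega)=U_{\tilde g}(\omega)$ on $(0,T)\times\p M$, then $(W(\omega),B_\pi\f)=0$ for all $\f\in\mathcal F$.
\end{lemma}

\begin{proof}
Let $w_e$ solve the wave equation in the exterior of $M$, with the homogeneous Dirichlet condition and the Cauchy data $\f$ at $t=S$. It is smooth up to the boundary and independent of $g\in\G$. Its extension by zero satisfies $(\p_t^2-\Delta_g)w_e=\Tr^*\p_\nu w_e$, where $\nu$ points into $M$. The function $f=-1_{\{t<S\}}\varrho\,\p_\nu w_e$ is in $C_0^\infty((-\infty,S)\times\p M)$. By uniqueness for the wave equation, $v^f=w_g-w_e$ for $0\le t\le S$, and $v^f=0$ for $t\ge S$. As $\Tr w_e=0$, formula \eqref{eq:trace} gives $(U_g-U_{\tilde g},f)=(W,B_\pi\f)$. Both recordings vanish near $\{t\le0\}$, so the left-hand side is zero.
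\end{proof}

\subsection{A common exceptional set}
Fix an integer $s>n/2$ and put $r=s+3$. Almost surely $W\in H^{-s}_{\rm loc}(\R\times\p M)$. Let $\G_{k,l}$ consist of those $g\in\G$ for which $\norm g_{C^k(M)}\le l$ and $g\ge l^{-1}I$ in $M$. There is an integer $m$, depending only on $n$ and $s$, such that
\begin{equation}\label{eq:lip}
\norm{\Tr(w_g-w_{g'})}_{H^s((0,S)\times\p M)}\le C_{S,l}\norm{g-g'}_{C^m(M)}\norm\f_{H^r},\qquad g,g'\in\G_{m,l}.
\end{equation}
Indeed, for $0\le t\le S$ all the waves are supported in one compact set. The standard energy estimates bound $w_{g'}$ in $H^{s+3}((0,S)\times\R^n)$ by $\norm\f_{H^r}$. They also bound $w_g-w_{g'}$ in $H^{s+1}$ by the $H^{s+1}$-norm of its source $(\Delta_g-\Delta_{g'})w_{g'}$. The constants involve only $S$, a lower bound for the metrics and finitely many of their derivatives. The trace theorem then gives \eqref{eq:lip}.

Put $p=4r+2n+6$. For a given $S$, we say that a pair $\pi$ is \emph{$j$-visible} if there is a $j$-dimensional space of real $\f\in\mathcal F$ on which
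\begin{equation}\label{eq:visible}
\norm\f_{H^r}\le j^p\norm{B_\pi\f}_{L^2}.
\end{equation}

\begin{lemma}\label{lem:net}
There is an event $\Omega_1$ of probability one on which the following holds for all rational $S>0$ and all $\pi\in\G^2$. If $\pi$ is $j$-visible for infinitely many $j$, then $(W,B_\pi\f)\ne0$ for some $\f\in\mathcal F$.
\end{lemma}

\begin{proof}
Let $k=m+2n(p+1)$. Since $\G=\bigcup_l\G_{k,l}$, it is enough to consider one $S$ and pairs in one set $\G_{k,l}^2$. By \cite{KT}, a bounded subset of $C^{k-m}(M)$ is covered by $\exp(C\delta^{-n/(k-m)})$ sets of diameter at most $\delta$ in the uniform norm. Apply this, with $\delta=j^{-p-1}$, to the derivatives of the metrics up to order $m$. We find that the set of $j$-visible pairs in $\G_{k,l}^2$ has a subset $\mathcal N_j$ that is $C\delta$-dense in it in the norm of $C^m(M)$ and has at most $\exp(C\sqrt j)$ elements.

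For each $\pi'\in\mathcal N_j$ use \eqref{eq:visible} to choose real $\f_1,\dots,\f_j$ such that $\norm{\f_a}_{H^r}\le j^p$ and the functions $B_{\pi'}\f_a$ are orthonormal in $L^2$. The variables $(W,B_{\pi'}\f_a)$, $a=1,\dots,j$, are independent and standard normal. The probability that all of them lie in $[-1,1]$ for some $\pi'\in\mathcal N_j$ is at most $\exp(C\sqrt j)\,0.7^j$. By the Borel--Cantelli lemma, this almost surely happens for only finitely many $j$.

Take such a realization, lying in $H^{-s}_{\rm loc}$. Let $\pi\in\G_{k,l}^2$ be $j$-visible for a large $j$. Choose $\pi'\in\mathcal N_j$ within the distance $C\delta$ of $\pi$, and then $a$ with $|(W,B_{\pi'}\f_a)|>1$. By \eqref{eq:lip},
\[
|(W,B_\pi\f_a)|\ge1-C(\omega)\,j^{-p-1}j^p,
\]
which is positive when $j$ is large enough.
\end{proof}

\subsection{Beams with different frequencies}

\begin{lemma}\label{lem:beams}
Suppose that $\ell_g(x,\xi)<T-1$, and that $\Sigma_{M,\tilde g}(x,\xi)$ is undefined or differs from $\Sigma_{M,g}(x,\xi)$. Then there is a rational $S\in(0,T)$ for which $\pi=(g,\tilde g)$ is $j$-visible for all large $j$.
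\end{lemma}

\begin{proof}
After exchanging the metrics if necessary, we have $\ell:=\ell_g(x,\xi)\le\ell_{\tilde g}(x,\xi)$. Choose a rational $S\in(\ell+1,T)$. For small $\delta>0$ we have $t_1:=S-\delta-\ell>1$, and the geodesic $\gamma(t)=\gamma_g(S-\delta-t;x,\xi)$ lies in $O\setminus M$ for $S-\delta<t\le S$. On this interval it coincides with the corresponding geodesic $\tilde\gamma$ of $\tilde g$. By strict convexity, $\gamma$ enters $M$ transversally at the time $t_1$.

We recall the Gaussian beam construction, see \cite{Ral} or \cite[Sec.~2.4]{KKL}. For $\rho\ge1$ it gives complex data $\f_\rho\in\mathcal F$, with $\norm{\f_\rho}_{H^r}\le C\rho^{r+1}$, whose wave satisfies
\[
w_g^\rho=e^{i\rho\vartheta}h_\rho+O(\rho^{-n})\quad\text{uniformly on }[0,S]\times\R^n.
\]
Here $h_\rho$ is a polynomial in $1/\rho$ with smooth coefficients supported near the curve $(t,\gamma(t))$. On this curve the constant term $h_\infty$ is nonzero, $\vartheta=0$ and $d\vartheta=-dt+\dot\gamma^\flat$. On the supports, $\im\vartheta(t,x')\ge c_0|x'-\gamma(t)|^2$ with $c_0>0$. The construction solves ordinary differential equations along the geodesic, starting from $t=S$, and $g=\tilde g$ near $\gamma(S)$. Hence the same data $\f_\rho$ can be used for a beam $w_{\tilde g}^\rho$ along $\tilde\gamma$.

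Take coordinates $\y\in\R^n$ on $\R\times\p M$ centered at $(t_1,\gamma(t_1))$. Let $\zeta$ be the differential at $\y=0$ of the restriction of $\vartheta$. Choose a cut-off $\psi$ with $\psi(0)=1$ and small support in $\{1<t<S\}$. By transversality, $\im\vartheta\ge c_1|\y|^2$ on this support, with $c_1>0$. Define
\[
I(\rho,\rho')=\rho^{n/2}\int w_g^\rho\,\psi\,e^{-i\rho'\zeta\cdot\y}\,d\y,
\]
and define $\tilde I$ by the same formula with $w_{\tilde g}^\rho$ in place of $w_g^\rho$. The substitution $\y=\rho^{-1/2}\z$ gives
\[
I(\rho,\rho')=\int q_\rho(\z)e^{-i\rho^{-1/2}(\rho'-\rho)\zeta\cdot\z}\,d\z+O(\rho^{-n/2}),\qquad q_\rho(\z)=e^{i\rho(\vartheta-\zeta\cdot\y)}\psi h_\rho\big|_{\y=\rho^{-1/2}\z}.
\]
The functions $q_\rho$ form a bounded set in the Schwartz space. As $\rho\to\infty$, their integrals tend to $\beta=h_\infty(0)\int e^{i\vartheta''(0)\z\cdot\z/2}\,d\z\ne0$.

Let $\rho_a=j^4+aj^3$ for $a=1,\dots,j$. If $a\ne a'$, then $\rho_a^{-1/2}|\rho_{a'}-\rho_a|\ge j/\sqrt2$. Thus, uniformly in $a$ and $a'$ as $j\to\infty$,
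\begin{equation}\label{eq:matrix}
I(\rho_a,\rho_a)=\beta+o(1),\qquad I(\rho_a,\rho_{a'})=O(j^{-2})\quad\text{for }a\ne a'.
\end{equation}

We claim that $\tilde I(\rho_a,\rho_{a'})=O(j^{-2})$ for all $a$ and $a'$. If $\tilde\gamma(t_1)\ne\gamma(t_1)$, then $w_{\tilde g}^\rho=O(\rho^{-n})$ on $\supp\psi$, provided that this set is small enough. Suppose that $\tilde\gamma(t_1)=\gamma(t_1)$. By strict convexity $\ell_{\tilde g}(x,\xi)=\ell$, and $\tilde\gamma$ enters $M$ transversally at $t_1$. The two velocities at $t_1$ must then be distinct inward unit vectors, so their tangential parts differ. The covectors $\zeta$ and $\tilde\zeta$ are thus distinct, and both have the time component $-1$. Hence they are linearly independent. The above substitution, applied to $w_{\tilde g}^\rho$, leads to the frequency $\rho_a^{-1/2}(\rho_{a'}\zeta-\rho_a\tilde\zeta)$. Its length is at least a positive multiple of $j^2$, and the claim follows.

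Now let $\f=\sum_az_a\rho_a^{n/2}\f_{\rho_a}$ with $z_a\in\C$, and choose $a'$ such that $|z_{a'}|$ is maximal. Test $B_\pi\f$ against $\psi e^{-i\rho_{a'}\zeta\cdot\y}$. For large $j$, \eqref{eq:matrix} and the claim give $|\beta||z_{a'}|/2\le C\norm{B_\pi\f}_{L^2}$. In particular, these $\f$ form a complex space of dimension $j$. On the other hand,
\[
\norm\f_{H^r}\le Cj^{1+4(n/2+r+1)}|z_{a'}|=Cj^{p-1}|z_{a'}|,
\]
so \eqref{eq:visible} holds on this space for large $j$.

Finally, consider the real quadratic form $j^{2p}\norm{B_\pi\f}_{L^2}^2-\norm\f_{H^r}^2$ on the real span of the real and imaginary parts of the $\f_{\rho_a}$. Its Hermitian extension is nonnegative on a complex space of dimension $j$. Hence the form has at least $j$ nonnegative eigenvalues, and \eqref{eq:visible} holds on a real space of dimension $j$.
\end{proof}

For $\omega\in\Omega_1$, Lemmas \ref{lem:parts} and \ref{lem:net} show that two metrics with equal recordings on $(0,T)\times\p M$ cannot satisfy the hypothesis of Lemma \ref{lem:beams}. This proves Theorem \ref{thm:finite}.

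\appendix
\section{The theorem of Birman and Entina}

We recall the standard proof of Lemma \ref{lem:BE}. The operator $G=(G_1,G_2^*):L^2(N)\to H_1\oplus H_2$ is Hilbert--Schmidt, and $G_1R(\lambda)G_2$ is a block of $GR(\lambda)G^*$. The function $F(\lambda)=\lambda GR(\lambda)G^*$ is holomorphic in the trace class and has accretive values. Thus $(1+F)^*(1+F)\ge1+F^*F$, and the determinant $D=\det(1+F)$ satisfies
\[
|D|^2\ge\det(1+F^*F)\ge1+\norm F_{\rm HS}^2.
\]
So $1/D$ and $F/D$ are bounded holomorphic functions on $\C_+$, the latter with values in the Hilbert space of Hilbert--Schmidt operators. Fatou's theorem holds for functions with values in a separable Hilbert space \cite[Ch.~V]{SNF}. Hence both functions have nontangential limits in norm almost everywhere on the imaginary axis. The limit of $1/D$ is nonzero almost everywhere, since $1/D$ does not vanish identically. Therefore $F$, and with it $F/\lambda$, has a norm limit at almost every $i\tau$.

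\end{document}
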